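\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\title{Graph products with acylindrically hyperbolic outer automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
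\noindent
We determine which right-angled Artin groups, and which graph products of finite cyclic groups, have acylindrically hyperbolic outer automorphism group. The answer is a condition on the defining graph, read off from its separating intersections of links (SILs) and, in the Artin case, from its transvections. Along the way we show that $\Out(G)$ is acylindrically hyperbolic whenever $G$ is a free product of three nontrivial finitely generated groups.
\end{abstract}

\maketitle

\section{Introduction}

The outer automorphism groups of right-angled Artin groups form a family with $\Out(F_n)$ at one end and $GL_n(\Z)$ at the other. For $n\geq 3$ the two ends are very different. The group $\Out(F_n)$ is \emph{acylindrically hyperbolic}, that is, it has a non-elementary acylindrical action on a hyperbolic space \cite{BF,Os}, while $GL_n(\Z)$ has no such action. In this paper we find where the change takes place. We do the same for right-angled Coxeter groups and, more generally, for graph products $G_\G$ of finite cyclic groups.

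For automorphism groups the problem has been solved by Genevois \cite{Ge} and by Genevois and Horbez \cite{GeHo}, whose arguments exploit the normal subgroup of inner automorphisms. Less is known about outer automorphism groups. Besides $\Out(F_n)$, Healy \cite{He} treats free products of groups of order two. The closest earlier work is that of Baik and Kim \cite{BK}. They settle the question for right-angled Artin groups whose graph has no separating intersection of links, and they obtain partial results when such a configuration is present. The general case was left open. It cannot have a very simple answer, since by a theorem of Wiedmer \cite{Wi} every right-angled Artin group has finite index in the outer automorphism group of another one.

Two distinct, non-adjacent vertices $v,w$ of $\G$ form a \emph{SIL pair} if some component of $\G\sm(\lk(v)\cap\lk(w))$ misses both of them. The notion is due to Charney, Ruane, Stambaugh and Vijayan \cite{CRSV}. Their key observation is that the relative position of two components decides whether the corresponding partial conjugations commute, and that in the outer automorphism group they can fail to commute only at a SIL. They apply this to graphs with no SIL. We apply it to all graphs. An acylindrically hyperbolic group cannot contain two commuting infinite normal subgroups, and this turns out to force all the SILs to be organized around a single separating subgraph.

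Here is our main theorem, Theorem \ref{main}, for a right-angled Artin group $A_\G$. Say that $v$ \emph{dominates} $u\neq v$ if $\lk(u)\subseteq\st(v)$, and call $v$ \emph{active} if it dominates some vertex or $\G\sm\st(v)$ is disconnected. Let $\Theta$ be the subgraph spanned by the active vertices, and let $\Lambda$ consist of the vertices whose star contains $\Theta$. Then $\Out(A_\G)$ is acylindrically hyperbolic if and only if every dominated vertex is active and one of the following holds.
\begin{enumerate}
\item[(I)] $\Theta$ consists of two vertices which dominate each other, and neither of their stars separates $\G$.
\item[(II)] $\Theta$ has at least two vertices and is not a join, exactly one component $D$ of $\G\sm\Lambda$ misses $\Theta$, and for $v\in\Theta$ every component of $\G\sm\st(v)$ other than $D$ meets $\Theta$.
\item[(III)] $\G\sm\Lambda$ has at least three components, each meeting $\Theta$, and for $v\in\Theta$ every component of $\G\sm\st(v)$ meets $\Theta$.
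\end{enumerate}
For finite vertex groups the criterion is similar, with the active vertices being those that belong to a SIL pair. In case (I) the group is virtually free. In case (II) it embeds, up to a finite kernel, in $\Aut(A_\Theta)$, and the theorem of Genevois applies. In case (III) it embeds, up to a finite kernel, in the outer automorphism group of a free product of at least three factors.

Case (III) calls for a second theorem. In Section \ref{free} we prove that the outer automorphism group of any such free product of finitely generated groups is acylindrically hyperbolic (Theorem \ref{freeprod}). The difficulty is that the relative Outer space is not locally finite when a factor is infinite. We get around this by applying high powers of partial conjugations to a tree and measuring the twisting they produce. Section \ref{graph} contains the proof of the main theorem, and Section \ref{impl} gives some consequences and examples.

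\section{Free products and their splittings}\label{free}

We write $\ad(g)$ for the map $x\mapsto gxg^{-1}$. We begin with some standard facts.

\begin{lemma}\label{facts}
Let $N$ be an infinite normal subgroup of an acylindrically hyperbolic group $E$.
\begin{enumerate}
\item $N$ is acylindrically hyperbolic, and in particular not amenable. Its centralizer is finite, and it has infinite intersection with every infinite normal subgroup of $E$.
\item Let $E'\leq E$ contain a finite index subgroup of $N$. Then any group which maps onto $E'$ with finite kernel is acylindrically hyperbolic.
\item Every infinite normal subgroup of $N$ contains an element of infinite order whose centralizer in $E$ is virtually cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
In a non-elementary acylindrical action, infinite normal subgroups act non-elementarily, loxodromic elements have virtually cyclic centralizers, and two independent loxodromics have finite common centralizer \cite{Os}. This gives everything but the last claim of (1). If $N\cap N'$ were finite, a finite index subgroup of $N'$ would centralize a loxodromic element of $N$, which is impossible.
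\end{proof}

\begin{theorem}[\cite{Ge}, \cite{GeHo}]\label{aut}
The group $\Aut(G)$ is acylindrically hyperbolic if $G$ is finitely generated with infinitely many ends. The same holds if $G$ is a graph product of cyclic groups over a finite graph which has at least two vertices and is not a join, unless $G$ is infinite dihedral.
\end{theorem}

The \emph{$s$-stabilizer} of a pair of points is the set of group elements moving each of them a distance at most $s$. The next lemma is a variation on well-known arguments.

\begin{lemma}\label{wpd}
Let $E$ act coboundedly on a hyperbolic graph, with two independent loxodromic elements. Suppose that for every $s$ there are vertices $x,y$ with $d(x,y)>s$ whose $s$-stabilizer is finite. Then $E$ is acylindrically hyperbolic.
\end{lemma}

\begin{proof}
Fix a vertex $o$, whose orbit is $c$-dense, say. Let $f_1,f_2,f_3$ be high powers of three pairwise independent loxodromics, so that the six points $f_i^{\pm1}o$ are far from $o$ compared with their pairwise Gromov products at $o$. Any point has large Gromov product with at most one of the six. Hence for each $g\in E$ some $f=f_i$ makes both $(g^{-1}o\,|\,fo)_o$ and $(go\,|\,f^{-1}o)_o$ small. If $d(o,go)$ is large enough, the broken geodesic through $\dots,o,go,gfo,gfgo,\dots$ is then a quasi-geodesic with constants independent of $g$, and $h=gf$ is loxodromic.

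Given $\epsilon$, take $n$ large and let $\sigma$ be a geodesic from $h^{-n}o$ to $h^no$. It passes uniformly close to $o$ and $go$, at points far from its ends. Suppose $a\in E$ moves both ends by at most $\epsilon$. Away from the ends, $a\sigma(j)$ is then uniformly close to $\sigma(j+t)$, for an integer $t=t(a)$ bounded in terms of $\epsilon$. So there is a constant $c'$, independent of $g$ and $\epsilon$, such that $a^{-1}b$ lies in the $c'$-stabilizer of $(o,go)$ whenever $t(a)=t(b)$.

Now take $s\geq c'+2c$ large, translate $x$ to within $c$ of $o$, and choose $g$ with $go$ within $c$ of $y$. The $c'$-stabilizer of $(o,go)$ is finite, so there are only finitely many $a$ as above. Thus $h$ is a loxodromic WPD element, and \cite[Theorem 1.2]{Os} applies.
\end{proof}

\medskip
\emph{For the rest of this section, $G=G_1*\dots*G_k*F_m$, where the $G_i$ are nontrivial and finitely generated, $k\geq1$ and $k+m\geq3$.}
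\medskip

Let $\cF$ be the set of conjugacy classes of the $G_i$, and let $\Out(G,\cF)$ be the group of outer automorphisms preserving this set. An element is \emph{peripheral} if it is conjugate into some $G_i$. A \emph{splitting} is a nontrivial minimal action of $G$ on a simplicial tree, without inversions and with trivial edge stabilizers, in which each $G_i$ fixes a vertex. We assume that vertices with trivial stabilizer have valence at least three. A splitting is \emph{Grushko} if its only elliptic elements are the peripheral ones. Every splitting is a collapse of a Grushko splitting.

The graph $\FS$ has a vertex for each splitting and an edge for each collapse. We write $d$ for its metric. The action of $\Out(G,\cF)$ on $\FS$ is cobounded, because there are finitely many orbits of one-edge splittings. Joining any two splittings which share a non-peripheral elliptic element gives a second metric $\hat d\leq d$. This is the model of the relative free factor graph used in \cite{GuHo}.

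\begin{theorem}[\cite{HM}, \cite{Ho}, \cite{GuHo}]\label{hyp}
The graph $\FS$ is connected and hyperbolic, and the metric $\hat d$ is unbounded.
\end{theorem}

We now define a twisting number. It is a version of the relative twist of Clay and Pettet \cite{CP}, and the crossing of edges used below comes from Guirardel's core \cite{Gu}. Let $\Omega$ be the set of all conjugates of the $G_i$. In any splitting $X$, each $\omega\in\Omega$ fixes a unique vertex, which we call its position. Suppose that $\gamma\in G$ is hyperbolic in $X$, and let $e$ be an edge of its axis. Define $f_e:\Omega\to\Z$ by setting $f_e(\omega)=j$ if the position of $\omega$ lies between $\gamma^je$ and $\gamma^{j+1}e$. Thus $f_e(\gamma\omega)=f_e(\omega)+1$.

\begin{definition}
If $\gamma$ is hyperbolic in $X$ and $X'$, let
$$t_\gamma(X,X')=\sup_{e,e'}\Big(\sup_\Omega\,(f_{e'}-f_e)-\inf_\Omega\,(f_{e'}-f_e)\Big),$$
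where $e$ and $e'$ range over the edges of the axes of $\gamma$ in $X$ and $X'$.
\end{definition}

This quantity is symmetric and satisfies the triangle inequality. It depends only on the conjugacy class of $\gamma$, and $t_{\phi(\gamma)}(\phi X,\phi X')=t_\gamma(X,X')$ for $\phi\in\Out(G,\cF)$. For two edges on the axis in the same tree, $f_{e'}-f_e$ takes at most two consecutive values. Moreover $f_e$ is unchanged by a collapse in which $e$ survives. It follows that
\begin{equation}\label{lip}
t_\gamma(X,X')\leq \ell
\end{equation}
whenever $X$ and $X'$ are joined in $\FS$ by a path of length $\ell\geq1$ along which $\gamma$ is always hyperbolic.

\begin{lemma}\label{finite}
Let $S,S'$ be Grushko splittings. Then $t_\gamma(S,S')$ is bounded independently of the non-peripheral element $\gamma$, and it is at least $3$ for only finitely many conjugacy classes of $\gamma$.
\end{lemma}

\begin{proof}
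Each edge partitions $\Omega$ into two sets. Say that $e\subset S$ and $e'\subset S'$ \emph{cross} if all four intersections of these sets are nonempty. Choose an equivariant map $h:S\to S'$ sending vertices to vertices and edges to edge paths. It respects positions. Since edge stabilizers are trivial, the midpoint of $e'$ has finite preimage. If $e$ crosses $e'$, this preimage has points on both sides of $e$, so $e$ lies in its convex hull. Hence there are finitely many orbits of crossing pairs, and each edge of $S$ crosses at most $c_0$ edges of $S'$ for some constant $c_0$.

Suppose that $f_{e'}-f_e$ takes values differing by $M$ at $\omega_1$ and $\omega_2$. This function is $\gamma$-invariant, so we may assume that $f_e(\omega_1)=f_e(\omega_2)=0$ and $f_{e'}(\omega_2)=f_{e'}(\omega_1)+M$. For $f_{e'}(\omega_1)<j<f_{e'}(\omega_2)$, the four points $\omega_1,\omega_2,\gamma^{-1}\omega_1,\gamma^{-1}\omega_2$ show that $e$ crosses $\gamma^je'$. Thus $M\leq c_0+1$. If $M\geq3$, then $\gamma$ takes one edge crossing $e$ to another. After conjugating $\gamma$ we may take $e$ from a finite set of orbit representatives, and this leaves finitely many choices for $\gamma$.
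\end{proof}

Partial conjugations produce large twisting.

\begin{lemma}\label{twist}
Let $Y$ be a one-edge splitting $G=A*R$ in which $A$ contains some $\omega\in\Omega$, and let $\gamma\in A$ be non-peripheral. Let $\delta$ be the automorphism which is the identity on $A$ and $\ad(\gamma)$ on $R$. Then $\delta Y=Y$, and $t_\gamma(\delta^nS,S)\to\infty$ for every Grushko splitting $S$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, Lemma \ref{finite} allows us to assume that $S$ collapses to $Y$. Let $S_A\subset S$ be the preimage of the vertex fixed by $A$. It contains the axis of $\gamma$. Let $f=f_e$ for an edge $e$ of this axis. Since $\delta$ fixes $\gamma$, the corresponding function for $\delta^nS$ is $f\circ\delta^{-n}$. It agrees with $f$ at $\omega$. Take $1\neq r\in R$. Then $\delta^{-n}(r\omega)=\gamma^{-n}r\gamma^n\omega$. The positions of $r\omega$ and $r\gamma^n\omega$ both lie in the subtree $rS_A$, which misses the axis, so $f(\delta^{-n}(r\omega))=f(r\omega)-n$. Hence $t_\gamma(\delta^nS,S)\geq n$.
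\end{proof}

It remains to choose the elements about which to twist. Group the $k+m$ factors into three nonempty sets, so that $G=P*Q*R$ with $G_1\leq Q$. Choose nontrivial elements $p\in P$ and $r\in R$, and put
$$u=pr,\qquad A_1=P*Q,\qquad A_2=uQu^{-1}*R.$$
Note that $A_2$ is the image of $Q*R$ under the automorphism which conjugates $Q$ by $u$ and fixes $P*R$. Let $Y_1$ and $Y_2$ be the splittings $A_1*R$ and $A_2*P$.

\begin{lemma}\label{rigid}
There are non-peripheral elements $\gamma_i\in A_i$ such that $\gamma_1$ is hyperbolic in $Y_2$, $\gamma_2$ is hyperbolic in $Y_1$, and only finitely many elements of $\Out(G,\cF)$ fix the conjugacy classes of both $\gamma_1$ and $\gamma_2$.
\end{lemma}

\begin{proof}
For $A=A_i$, we first find a non-peripheral $\gamma\in A$ such that
\begin{enumerate}
\item[(a)] the automorphisms of $A$ fixing $\gamma$ have finite image in $\Out(A)$, and
\item[(b)] $\gamma$ lies in no proper free factor of $A$.
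\end{enumerate}
If $A$ is infinite dihedral, any element of infinite order will do. Otherwise $A$ has infinitely many ends. Let $N$ be the kernel of the map from $A$ onto the direct product of its given factors. By Theorem \ref{aut} and Lemma \ref{facts}(3), there is $\gamma\in N$ of infinite order whose stabilizer in $\Aut(A)$ is virtually cyclic. This gives (a), and $\gamma$ is not peripheral.

Suppose $A=B*B'$ with $\gamma\in B$ and $B'\neq1$. Conjugating $B$ by $\gamma$ and conjugating $B'$ by $\gamma$ are commuting automorphisms which fix $\gamma$. They cannot generate $\Z^2$, so a nontrivial power of $\gamma$ is central in $B$. Then $B$ is freely indecomposable, and by the Kurosh theorem it is peripheral or infinite cyclic. But $N$ meets peripheral subgroups trivially, and it meets infinite cyclic free factors trivially because $N\leq[A,A]$. This proves (b).

By (b), $A_i$ is elliptic in any splitting in which $\gamma_i$ is elliptic. The retractions of $G$ onto $P$, $Q$ and $R$ show that $A_1$ is not conjugate into $A_2$ or $P$, and that $A_2$ is not conjugate into $A_1$ or $R$. So $\gamma_1$ is hyperbolic in $Y_2$ and $\gamma_2$ is hyperbolic in $Y_1$. Also, if $\phi$ preserves $\cF$ and fixes $\gamma_i$, then $A_i$ fixes the vertex of $\phi Y_i$ fixed by $\gamma_i$. Thus $A_i\leq\phi(A_i)$, and the same argument for $\phi^{-1}$ gives equality. In view of (a), it now suffices to show that an automorphism $\phi$ which is the identity on $A_1$ and equals $\ad(g)$ on $A_2$ is trivial.

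Since $A_1$ and $gRg^{-1}$ generate $A_1*R$, the normal form theorem gives $g=ar_0$ with $a\in A_1$ and $r_0\in R$. Hence $\phi(r)=ar'a^{-1}$ with $1\neq r'\in R$. For $1\neq q\in Q$ we have $\phi(u)q\phi(u)^{-1}=guq(gu)^{-1}$, so $\phi(u)=guz$ with $z\in Q$. That is,
$$(pa)\,r'\,a^{-1}=a\,r_0\,p\,r\,z.$$
Comparing normal forms in $A_1*R$ gives $r_0=1$, $pa=ap$ and $a^{-1}=z$. So $a\in P\cap Q=1$. Therefore $g=1$ and $\phi$ is the identity.
\end{proof}

\begin{theorem}\label{freeprod}
The group $\Out(G,\cF)$ is acylindrically hyperbolic.
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma \ref{wpd} for the action on $\FS$. Let $\delta_i$ be the automorphism given by Lemma \ref{twist} for $Y_i$ and $\gamma_i$, and write $t_i=t_{\gamma_i}$. Note that $\gamma_i$ is hyperbolic in every splitting $X$ with $\hat d(X,Y_i)\geq2$.

Suppose there are no two independent loxodromics. The action is cobounded and $\FS$ is unbounded, so by Gromov's classification of actions a subgroup of index at most two fixes a boundary point $\xi$. For any $\phi$, the powers of $\phi\delta_1^2\phi^{-1}$ fix $\xi$ and $\phi Y_1$, so they move the points of a quasi-geodesic ray from $\phi Y_1$ to $\xi$ by a uniformly bounded amount. Any two such rays are eventually uniformly close. Hence there is a constant $c$ such that, for each $\phi$, some Grushko splitting $S$ is moved at most $c$ by all powers of $\delta_1^2$ and of $\phi\delta_1^2\phi^{-1}$. Choose $\phi$ with $\hat d(Y_1,\phi Y_1)\geq2c+4$. After replacing $S$ by $\phi^{-1}S$ if necessary, we have $\hat d(S,Y_1)\geq c+2$. Then \eqref{lip} bounds $t_1(\delta_1^{2n}S,S)$ independently of $n$, contrary to Lemma \ref{twist}.

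Now let $s\geq1$ be given. Choose a Grushko splitting $S$ with $\hat d(S,Y_i)\geq s+2+\hat d(Y_1,Y_2)$ for $i=1,2$, and put
$$X=\delta_1^nS,\qquad X'=\delta_2^nS.$$
Since $\delta_i$ fixes $Y_i$, both $X$ and $X'$ are at $\hat d$-distance at least $s+2$ from $Y_1$ and $Y_2$. So $\gamma_1$ and $\gamma_2$ are hyperbolic throughout the $d$-balls of radius $s$ about $X$ and $X'$.

Let $S_2$ be a Grushko splitting collapsing to $Y_2$. Then $\delta_2^nS_2$ also collapses to $Y_2$, in which $\gamma_1$ is hyperbolic. By \eqref{lip},
$$t_1(S,X')\leq t_1(S,S_2)+2+t_{\delta_2^{-n}(\gamma_1)}(S_2,S),$$
and by Lemma \ref{finite} this is bounded independently of $n$. Since $t_1(X,S)\to\infty$, we get $t_1(X,X')\to\infty$. In the same way $t_2(X,X')\to\infty$. Fix $n$ so that both numbers are at least $2s+3$. Then $d(X,X')>s$ by \eqref{lip}.

Let $\phi$ lie in the $s$-stabilizer of $(X,X')$. By \eqref{lip} again,
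$$t_{\phi^{-1}(\gamma_i)}(X,X')=t_i(\phi X,\phi X')\geq3\qquad(i=1,2).$$
By Lemma \ref{finite} there are finitely many possibilities for the conjugacy classes of $\phi^{-1}(\gamma_1)$ and $\phi^{-1}(\gamma_2)$. By Lemma \ref{rigid} there are finitely many possibilities for $\phi$.
\end{proof}

The conclusion also holds when $k=0$ and $m\geq3$. This is the theorem of Bestvina and Feighn \cite{BF}.

\section{Active vertices and separating intersections of links}\label{graph}

Let $\G$ be a finite simplicial graph with vertex set $V$, and let $G=G_\G$ be a graph product of nontrivial cyclic groups. We identify each vertex with a generator of its group. After splitting vertex groups into direct summands, we may assume that each has infinite or prime power order. We identify a subset $\Delta\subseteq V$ with the subgraph it spans, and we call $\Delta$ \emph{irreducible} if it has at least two vertices and is not a join.

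We use three standard facts without comment. Killing the vertices outside $\Delta$ retracts $G$ onto $G_\Delta$. We have $G_\Delta\cap G_{\Delta'}=G_{\Delta\cap\Delta'}$. The centralizer of a vertex $v$ is $G_{\st(v)}$.

For a component $C$ of $\G\sm\st(v)$, the partial conjugation $\pi_{v,C}$ acts as $\ad(v)$ on $C$ and fixes the other vertices. The partial conjugations generate a subgroup $\Out^{pc}(G)$ of $\Out(G)$. We treat three groups $O$ at once:
\begin{itemize}
\item $O=\Out(G)$, where all vertex groups are infinite (the \emph{Artin case});
\item $O=\Out(G)$, where all vertex groups are finite;
\item $O=\Out^{pc}(G)$, where the vertex groups are arbitrary cyclic groups.
\end{itemize}
In the Artin case, $v$ \emph{dominates} $u\neq v$ if $\lk(u)\subseteq\st(v)$. This relation is transitive on distinct vertices. In the other two cases we agree that no vertex dominates another. A \emph{move by $v$} is a partial conjugation $\pi_{v,C}$, or a transvection $u\mapsto uv$ or $u\mapsto vu$ where $v$ dominates $u$. A move by $v$ fixes $v$ and sends each vertex $x$ to some $v^axv^b$.

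\begin{theorem}[\cite{La}, \cite{CG}, \cite{GPR}]\label{generate}
In the first two cases, $\Aut(G)$ is generated by moves, symmetries of the labelled graph, automorphisms of vertex groups and, when the vertex groups are finite, certain maps $u\mapsto uv^j$ with $\st(u)\subseteq\st(v)$. In all three cases the moves generate a finite index subgroup of $O$.
\end{theorem}

The following is a local form of the commutation lemma of \cite{CRSV}; see also \cite{GPR}.

\begin{lemma}\label{comrel}
Let $v,w$ be distinct and non-adjacent. Let $C$ be a component of $\G\sm\st(v)$ not containing $w$, and let $C'$ be a component of $\G\sm\st(w)$ not containing $v$. Then either $C$ and $C'$ are disjoint, or $C=C'$ is a component of $\G\sm(\lk(v)\cap\lk(w))$. Consequently, if two vertices do not form a SIL pair, then partial conjugations by them commute in $\Out(G)$.
\end{lemma}

\begin{proof}
The set $C$ is connected and misses $\st(w)$. So if it meets $C'$ then $C\subseteq C'$, and by symmetry $C=C'$. Its neighbors then lie in both links. If $C$ and $C'$ are disjoint, then $\pi_{v,C}$ and $\pi_{w,C'}$ commute. Since the product of all partial conjugations by $v$ is inner, the component containing $w$ may be ignored in $\Out(G)$, and likewise with $v$ and $w$ exchanged. Partial conjugations by equal or adjacent vertices always commute.
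\end{proof}

\begin{lemma}\label{notinner}
Let $\Delta$ be irreducible, $x\notin\Delta$ and $1\neq h\in G_{\Delta\sm\lk(x)}$. No inner automorphism fixes $\Delta$ pointwise and sends $x$ to $hxh^{-1}$.
\end{lemma}

\begin{proof}
By retracting, we may assume that the conjugating element lies in $G_{\Delta\cup\{x\}}$. It centralizes $G_\Delta$, and no vertex of $\Delta\cup\{x\}$ has star containing $\Delta$, so it is trivial. But $h$ does not commute with $x$.
\end{proof}

\begin{definition}
A vertex $v$ of infinite order is \emph{active} if it dominates some vertex or $\G\sm\st(v)$ is disconnected. A vertex of finite order is \emph{active} if it belongs to a SIL pair. Let $\Theta$ be the set of active vertices, and put $\Lambda=\{x\in V \mid \Theta\subseteq\st(x)\}$. For an inactive vertex $x$, put
$$H(x)=\{v\in\Theta \mid x \text{ lies in a component of } \G\sm\st(v) \text{ which misses } \Theta\}.$$
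We call $\G$ \emph{admissible} if every dominated vertex is active and one of the following holds.
\begin{enumerate}
\item[(I)] $\Theta$ consists of two vertices which dominate each other, and $\G\sm\st(v)$ is connected or empty for $v\in\Theta$.
\item[(II)] $\Theta$ is irreducible, $G_\Theta$ is not infinite dihedral, exactly one component $D$ of $\G\sm\Lambda$ misses $\Theta$, and $G_{H(x)}$ is finite for every inactive $x\notin D$.
\item[(III)] $\G\sm\Lambda$ has at least three components, each meeting $\Theta$, and $G_{H(x)}$ is finite for every inactive $x$.
\end{enumerate}
\end{definition}

In (III), $\Theta$ is irreducible. Indeed, a vertex of $\Theta\cap\Lambda$ would be adjacent to all other active vertices, and we make it part of condition (III) that there is none. In the Artin case $G_{H(x)}$ is finite only when $H(x)$ is empty. Throughout the paper, including the statement in the introduction, \emph{condition (III) is understood to include $\Theta\cap\Lambda=\emptyset$}; it then makes $\Theta$ disconnected.

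Let $\cA\leq\Aut(G)$ be generated by the moves by active vertices, and let $\cO$ be its image in $O$. Let $\cO_v$ be the abelian subgroup of $\cO$ generated by the moves by $v$. The group $\cA$ preserves $G_\Theta$ and contains $\ad(G_\Theta)$.

\begin{lemma}\label{active}
Both vertices of a SIL pair are active. The group $\cO$ has finite index in $O$. A normal subgroup of $\cO$ which contains $\cO_v$ for some active $v$ is infinite.
\end{lemma}

\begin{proof}
Let $v,w$ be a SIL pair, and let $C$ be a component of $\G\sm(\lk(v)\cap\lk(w))$ missing both. Then $C$ is a component of both $\G\sm\st(v)$ and $\G\sm\st(w)$, so $v$ and $w$ are active. By Lemma \ref{notinner}, $\pi_{v,C}$ and $\pi_{w,C}$ generate a copy of $\langle v\rangle*\langle w\rangle$ in $\cO$, in which the normal closure of $v$ is infinite. If $v$ is active of infinite order, then some move by $v$ has infinite order in $\cO$. For a transvection this is visible in the abelianization, and for a partial conjugation it follows from Lemma \ref{notinner}.

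Finally, a move by an inactive vertex of infinite order is inner. By Lemma \ref{comrel}, a move by an inactive vertex of finite order is central and of finite order in $\Out^{pc}(G)$. So $\cO$ has finite index.
\end{proof}

\begin{lemma}\label{dominated}
If $\cO$ is acylindrically hyperbolic, then every dominated vertex is active.
\end{lemma}

\begin{proof}
Suppose that $x$ is inactive and that the set $U\subseteq\Theta$ of vertices dominating $x$ is nonempty. We claim that every move $\psi$ by an active vertex $v$, after composition with a power of $\ad(v)$, preserves $G_U$ and $G_{V\sm\{x\}}$ and sends $x$ into $G_UxG_U$. This is clear if $v\in U$. If $v\notin U$, then $v$ dominates no vertex of $U\cup\{x\}$, and there is a vertex $z\in\lk(x)\sm\st(v)$. Since $U\cup\{x\}\subseteq\st(z)$, the vertices of $U\cup\{x\}$ outside $\st(v)$ lie in one component of $\G\sm\st(v)$. So $\psi$ acts on $G_{U\cup\{x\}}$ as a power of $\ad(v)$, and the claim follows.

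Consider the group of automorphisms $x\mapsto xh$ with $h\in G_U$, which fix all other vertices, and the group of automorphisms $x\mapsto hx$. By the claim, their images in $\cO$ are normal. They are infinite and they commute, contrary to Lemma \ref{facts}.
\end{proof}

Once every dominated vertex is active, each element of $\cA$ sends each inactive vertex to a conjugate of itself by an element of $G_\Theta$.

\begin{lemma}\label{join}
If $\cO$ is acylindrically hyperbolic, then $\Theta$ is irreducible or (I) holds.
\end{lemma}

\begin{proof}
If $|\Theta|\leq1$ then $\cO$ is abelian. So suppose that $\Theta$ is a join of $\Theta'$ and $\Theta''$, and put $Z=\Theta\cap\Lambda$. Moves by adjacent vertices $v,w$ commute provided that each fixes both $v$ and $w$. If $v\in\Theta'$ dominates a vertex of $\Theta''$, or the reverse, then $v\in Z$. Hence if $Z=\emptyset$, or if we are not in the Artin case, the moves by $\Theta'$ and the moves by $\Theta''$ generate commuting normal subgroups. These are infinite by Lemma \ref{active}, which is impossible.

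So we are in the Artin case and $Z\neq\emptyset$. A vertex dominating a vertex of $Z$ lies in $Z$, so $\cA$ preserves the abelian group $G_Z$. Let $N\leq\cA$ be the normal subgroup acting trivially on both $G_Z$ and $G/\langle\!\langle Z\rangle\!\rangle$. Since $G_\Theta=G_Z\times G_{\Theta\sm Z}$, an element of $N$ multiplies each active vertex by an element of $G_Z$ and conjugates each inactive vertex by an element of $G_Z$. Thus $N$ is abelian and has finite image in $\cO$. It follows that every move by a vertex of $Z$ is either inner or a transvection between two vertices of $Z$. Such transvections commute with all moves by $\Theta\sm Z$, so $\Theta=Z$ as before.

Now $\cO$ is the block triangular subgroup of $SL(G_\Theta)$ generated by the elementary matrices that domination allows. Its unipotent radical is a torsion-free nilpotent normal subgroup, and is therefore trivial. So $\cO$ is a product of groups $SL_j(\Z)$, with $j\geq2$ since every vertex of $\Theta$ is active. There is only one factor, by Lemma \ref{facts}. For $j\geq3$ every infinite normal subgroup of $SL_j(\Z)$ has finite index, whereas acylindrically hyperbolic groups are SQ-universal \cite{Os}. Hence $j=2$, and (I) holds.
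\end{proof}

\medskip
\emph{In the next four lemmas, we assume that $\Theta$ is irreducible and that every dominated vertex is active.}
\medskip

Then $\Theta\cap\Lambda=\emptyset$, and $\cA$ fixes $\Lambda$ pointwise. If $C$ is a component of $\G\sm\Lambda$ and $v\in\Theta\sm C$, then $C$ is a component of $\G\sm\st(v)$. Call $C$ \emph{free} if we are in the Artin case and $C$ is a single vertex. Such a vertex is dominated by every other active vertex, so it is active. If $C$ is not free, none of its vertices is dominated by an active vertex outside $C$.

\begin{lemma}\label{TD}
Let $D$ be a component of $\G\sm\Lambda$ which misses $\Theta$. The automorphisms $\tau_h$, for $h\in G_\Theta$, which act as $\ad(h^{-1})$ on $D$ and fix the other vertices, form a normal subgroup $T_D\cong G_\Theta$ of $\cO$. Its centralizer consists of the classes of those elements of $\cA$ which fix $\Theta\cup D$ pointwise.
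\end{lemma}

\begin{proof}
The map $h\mapsto\tau_h$ embeds $G_\Theta$ in $\cO$ by Lemma \ref{notinner}. Each element of $\cA$ acts on $D$ as conjugation by an element of $G_\Theta$, and preserves $G_{V\sm D}$. So each class in $\cO$ has a representative $\psi\in\cA$ fixing $D$ pointwise, and then $\psi\tau_h\psi^{-1}=\tau_{\psi(h)}$.
\end{proof}

Suppose that at most one component of $\G\sm\Lambda$ misses $\Theta$. Call it $D$, and put $D=\emptyset$ if there is none. Let $K\leq\cO$ consist of the classes of those elements of $\cA$ which fix $\Theta\cup D$ pointwise. When $D=\emptyset$, this is the kernel of the restriction map $\cO\to\Out(G_\Theta)$.

\begin{lemma}\label{kernel}
The group $K$ is finite if and only if $G_{H(x)}$ is finite for every $x\notin\Theta\cup D$.
\end{lemma}

\begin{proof}
Suppose that $G_{H(x)}$ is infinite. Then $H(x)$ contains a vertex $v$ of infinite order or two non-adjacent vertices $v,w$. Let $C$ be the component of $\G\sm\st(v)$ containing $x$. It misses $\Theta\cup D$. In the second case, Lemma \ref{comrel} shows that $C$ is also a component of $\G\sm\st(w)$. Conjugating $C$ by $\langle v\rangle$, or by $\langle v,w\rangle$, gives an infinite subgroup of $K$ by Lemma \ref{notinner}.

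For the converse, let $\phi\in\cA$ fix $\Theta\cup D$ pointwise, and let $x\notin\Theta\cup D$. It suffices to show that $\phi$ conjugates $x$ by an element of $G_{H(x)}$. Let $v$ be an active vertex outside $H(x)\cup\lk(x)$. There is a path $x_0,\dots,x_n=x$ in $\G\sm\st(v)$ with $x_0\in\Theta$. We show by induction that $\phi(x_i)\in G_{V\sm\{v\}}$. This holds for $i=0$. If it holds for $i$, then by retracting we can write $\phi(x_i)=gx_ig^{-1}$ with $g\in G_{V\sm\{v\}}$. The element $\phi(x_{i+1})$ commutes with $\phi(x_i)$, so it lies in $gG_{\st(x_i)}g^{-1}\leq G_{V\sm\{v\}}$.

Also, $\phi(x)$ lies in $G_{\Theta\cup\{x\}}$ and commutes with each $u\in\Theta\cap\lk(x)$. Altogether $\phi(x)\in G_\Delta$, where $\Delta$ consists of those vertices of $\{x\}\cup H(x)\cup(\Theta\cap\lk(x))$ which lie in $\st(u)$ for every such $u$. Retracting to $G_\Delta$, we get $\phi(x)=hxh^{-1}$ with $h\in G_{\Delta\cap\Theta}$. The vertices of $\Delta\cap\lk(x)$ are central in $G_\Delta$, so we may take $h\in G_{H(x)}$.
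\end{proof}

Let $B\leq\cO$ consist of the classes which act on $G_C$ as a conjugation, for every component $C$ of $\G\sm\Lambda$ that is not free. The next lemma is the point at which the SILs are gathered around $\Lambda$. Its proof adapts the restriction maps of Charney and Vogtmann \cite{CV}, which were developed further by Day and Wade \cite{DW}.

\begin{lemma}\label{gather}
If $\cO$ is acylindrically hyperbolic and $M$ is an infinite normal subgroup of $\cO$, then $B\cap M$ is not abelian.
\end{lemma}

\begin{proof}
Let $a$ be a vertex of a component which is not free. Let $\Delta_a$ consist of $\st(a)$ together with the vertices dominating $a$.

First we show that some active vertex lies outside $\Delta_a$. Outside the Artin case this just says that $a\notin\Lambda$. In the Artin case, suppose that $\Theta\subseteq\Delta_a$. Then every $v\in\Theta\sm\lk(a)$ is adjacent to all of $\lk(a)$. There is such a $v$, because $a\notin\Lambda$. As $\Theta$ is not a join, $\Theta\cap\lk(a)$ is empty. But then $\lk(a)\subseteq\Lambda$, and $\{a\}$ is a free component.

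Next, a move by a vertex $v\notin\Delta_a$ acts on $G_{\Delta_a}$ as a conjugation. Indeed, $v$ dominates no vertex of $\Delta_a$. Outside the Artin case, each vertex of $\Delta_a$ lies in $\st(a)$. In the Artin case, each lies in $\st(a)\cup\st(z)$, where $z$ is any vertex of $\lk(a)\sm\st(v)$. Either way, $\Delta_a\sm\st(v)$ lies in the component of $\G\sm\st(v)$ containing $a$.

Moves by vertices of $\Delta_a$ preserve $G_{\Delta_a}$. Hence the classes acting on $G_{\Delta_a}$ as a conjugation form a normal subgroup $N_a$ of $\cO$, which is infinite by Lemma \ref{active}. By Lemma \ref{facts}, the normal subgroup $N=M\cap\bigcap_aN_a$ is infinite, and $[N,N]$ is infinite and non-abelian. It remains to show that $[N,N]\leq B$.

Let $\phi\in\cA$ represent an element of $N$, and write $\phi=\ad(g_a)$ on $G_{\st(a)}$. The element $g_a$ is determined up to right multiplication by the centralizer $Z_a$ of $G_{\st(a)}$. For an oriented edge $ab$ of a component which is not free, put $c_\phi(ab)=g_a^{-1}g_b$. This lies in the centralizer $Z_{ab}$ of $G_{\st(a)\cap\st(b)}$. The group $Z_{ab}$ centralizes $a$ and $b$, so it is the center of $G_{\st(a)\cap\st(b)}$, and it contains $Z_a$ and $Z_b$. If $\psi$ is given by elements $g'_a$, then $\phi\psi$ is given by $\phi(g'_a)g_a$, and
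$$c_{\phi\psi}(ab)=g_a^{-1}\phi(c_\psi(ab))\,g_b=c_\psi(ab)\,c_\phi(ab).$$
So $\phi\mapsto c_\phi$ is a homomorphism to the abelian group $\prod Z_{ab}$ modulo the elements $(z_a^{-1}z_b)$ with $z_a\in Z_a$. If $\phi$ is a product of commutators, we can therefore choose the $g_a$ so that $g_a=g_b$ along every edge. Then $\phi$ represents an element of $B$.
\end{proof}

The last lemma lets us pass from $\cO$ back to $O$.

\begin{lemma}\label{extend}
Assume (II) or (III), and put $D=\emptyset$ in case (III). Then $O$ preserves the normal closure of $\Lambda$, and each element of $O$ has a representative whose action on the quotient $G_{V\sm\Lambda}$ preserves both $G_\Theta$ and $G_D$.
\end{lemma}

\begin{proof}
We check the generators in Theorem \ref{generate}. The claim is clear for symmetries, automorphisms of vertex groups, moves by active vertices and moves by vertices of $\Lambda$. For the rest we use two observations about a vertex $v\notin\Lambda$.
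\begin{enumerate}
\item[(a)] If $\Lambda\subseteq\lk(v)$, and $\Theta$ meets two components of $\G\sm\Lambda$ not containing $v$, then $v$ is active.
\item[(b)] In case (II), if $v\notin D$ and every vertex of $\Lambda$ adjacent to $D$ lies in $\lk(v)$, then $v$ is active.
\end{enumerate}
In (a), $v$ forms a SIL pair with any active vertex of one of the two components. In (b), it forms a SIL pair with any vertex of $\Theta\sm\st(v)$, as the component $D$ shows.

Consider a partial conjugation by an inactive vertex $v\notin\Lambda\cup D$. By (a) or (b) there is $z\in\Lambda\sm\st(v)$, which in case (II) is adjacent to $D$. Then $(\Theta\cup D)\sm\st(v)$ lies in the component of $\G\sm\st(v)$ containing $z$. So, up to an inner automorphism, the partial conjugation fixes $\Theta\cup D$. If instead $v\in D$, then either there is a vertex in $\Lambda\sm\st(v)$ or, by (a), $\Theta$ lies in one component of $\G\sm\Lambda$. Either way $\Theta$ lies in one component of $\G\sm\st(v)$. So, up to an inner automorphism, the partial conjugation fixes $\Theta$ and preserves $G_D$.

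Finally, consider $u\mapsto uv^j$ with $\st(u)\subseteq\st(v)$. If $u\in\Lambda$ then $v\in\Lambda$. If $u\in D$ then $v\in D\cup\Lambda$. If $u\in\Theta$ and $v\notin\Lambda$, then $v\notin D$ and $\Lambda\subseteq\lk(v)$, so $v\in\Theta$ by (a) or (b).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G_\G$ be a graph product of cyclic groups. Let $O=\Out^{pc}(G_\G)$ or, if the vertex groups are all infinite or all finite, let $O=\Out(G_\G)$. Then $O$ is acylindrically hyperbolic if and only if $\G$ is admissible.
\end{theorem}

\begin{proof}
Suppose that $O$ is acylindrically hyperbolic. Then so is its finite index subgroup $\cO$. By Lemmas \ref{dominated} and \ref{join}, every dominated vertex is active, and we may assume that $\Theta$ is irreducible. The subgroups $T_D$ of Lemma \ref{TD} commute with one another, so at most one component of $\G\sm\Lambda$ misses $\Theta$. If there is one, then $T_D\cong G_\Theta$ is not infinite dihedral and its centralizer $K$ is finite, by Lemma \ref{facts}. Lemma \ref{kernel} then gives (II).

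So assume that every component meets $\Theta$. We claim that $B\cap K$ is abelian. Let $\phi\in\cA$ fix $\Theta$ pointwise and act as $\ad(g)$ on a component $C$. Then $g$ centralizes the nonempty set $\Theta\cap C$. So $g=zg'$, where $z$ is central in $G_{\Theta\cap C}$ and $g'$ is a product of inactive vertices adjacent to all of $\Theta\cap C$. Since $\phi$ becomes trivial when $\Theta$ is killed, $g'$ also centralizes $C\sm\Theta$. Hence $\phi=\ad(z)$ on $C$. Free components and $\Lambda$ are fixed pointwise, and the claim follows. By Lemma \ref{gather}, $K$ is finite, and Lemma \ref{kernel} gives the condition on the sets $H(x)$.

It remains to count components. If there is only one, then $B\leq K$, so $B$ is abelian, contrary to Lemma \ref{gather}. Suppose there are two, $C_1$ and $C_2$. If $C_2=\{v\}$, then $v$ is active although $\G\sm\st(v)=C_1$ is connected. So $v$ dominates an active vertex $u$. Then $\lk(u)=\Lambda$ and $C_1=\{u\}$, which gives (I). The same applies if $C_1$ is a single vertex. If both have at least two vertices, then up to an inner automorphism each move by an active vertex of $C_i$ preserves $G_{C_i}$ and fixes all other vertices. This produces two commuting infinite normal subgroups, which is impossible. In the remaining case there are at least three components, and (III) holds.

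Conversely, suppose that $\G$ is admissible. In case (I), let $\Theta=\{u,v\}$. The group $\cO$ is generated by the transvections between $u$ and $v$. If they are adjacent, then $\cO\cong SL_2(\Z)$. If not, then $v$ is an isolated vertex of $\G\sm\st(u)$, so $G=F_2\times G_\Lambda$ and again $\cO\cong SL_2(\Z)$. Thus $O$ is a non-elementary hyperbolic group.

In case (II), Lemma \ref{extend} gives a homomorphism $O\to\Out(G_\Theta*G_D)$. Each class in its image has a unique representative preserving both factors, so we get a homomorphism $O\to\Aut(G_\Theta)$. Its restriction to $\cO$ has kernel $K$, which is finite by Lemma \ref{kernel}, and it maps $T_D$ onto $\Inn(G_\Theta)$. By Theorem \ref{aut} and Lemma \ref{facts}(2), $O$ is acylindrically hyperbolic.

In case (III), $G_\Theta$ is the free product of the groups $G_{\Theta\cap C}$, where $C$ ranges over the components of $\G\sm\Lambda$. Let $\cF$ consist of the classes of those factors for which $C$ is not free. The vertices of the free components form a basis of the remaining free factor. Lemma \ref{extend} gives a homomorphism $O\to\Out(G_\Theta)$, and its kernel is finite by Lemma \ref{kernel}. Each generator considered in that proof preserves $\cF$, so the image lies in $\Out(G_\Theta,\cF)$. This group is acylindrically hyperbolic, by Theorem \ref{freeprod} or, if $\cF$ is empty, by \cite{BF}.

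Let $N\leq\Out(G_\Theta,\cF)$ be the infinite normal subgroup which acts on each factor in $\cF$ as a conjugation. By the theorem of Fouxe-Rabinovitch (see \cite{Gi}), $N$ is generated by conjugations of a single factor in $\cF$ by a vertex, transvections of the free basis elements by vertices, and signed permutations of the free basis. The first two kinds generate a subgroup of finite index, and they lie in the image of $\cO$. Lemma \ref{facts}(2) completes the proof.
\end{proof}

\section{Implications and examples}\label{impl}

Admissibility involves only stars, links and connected components of subgraphs of $\G$. So acylindrical hyperbolicity of $O$ can be decided in polynomial time from the labelled graph.

Conditions (II) and (III) each produce a SIL pair. For graphs without one, Theorem \ref{main} reduces to the case treated for Artin groups by Baik and Kim \cite{BK}.

\begin{corollary}
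If $\G$ has no SIL pair, then $O$ is acylindrically hyperbolic only if it is virtually $SL_2(\Z)$.
\end{corollary}

Theorem \ref{freeprod} has a consequence outside the class of graph products. We know of no earlier proof at this level of generality.

\begin{corollary}
If $G$ is a free product of three nontrivial finitely generated groups, then $\Out(G)$ is acylindrically hyperbolic.
\end{corollary}

\begin{proof}
The Grushko decomposition of $G$ has at least three factors, and $\Out(G)$ preserves the set of conjugacy classes of those which are not infinite cyclic. Apply Theorem \ref{freeprod}, or \cite{BF} if $G$ is free.
\end{proof}

\begin{corollary}
If $\G$ is disconnected, then $\Out(A_\G)$ is acylindrically hyperbolic if and only if $\G$ has at least three components or $A_\G=F_2$.
\end{corollary}

\begin{proof}
The case of three or more components follows from the previous corollary. Suppose there are two. Every vertex of a component with at least two vertices is active, and an isolated vertex is dominated. So if $\G$ is admissible, then $\Theta=V$ and $\Lambda=\emptyset$. Only (I) can hold, and then $\G$ consists of two points.
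\end{proof}

\begin{examples}
(1) Let $\G$ be the complete bipartite graph $K_{2,n}$ with $n\geq3$. For the right-angled Coxeter group, $\Theta$ is the side with $n$ vertices, $\Lambda$ is the other side, and (III) holds. For the right-angled Artin group every vertex is active, so $\Theta$ is a join and $\G$ is not admissible.

(2) Let $\G$ be a pentagon together with an isolated vertex $x$. For the Coxeter group, (II) holds with $D=\{x\}$. For the Artin group, $x$ is dominated but inactive, so $\G$ is not admissible.

(3) Let $a,b$ be antipodal vertices of the dodecahedral graph, and let $\Delta$ be any irreducible graph. Form $\G$ from their disjoint union by joining $a$ and $b$ to every vertex of $\Delta$. In the Artin case, $\Theta=\Delta$ and $\Lambda=\{a,b\}$, and (II) holds. Thus every irreducible graph occurs as the active subgraph of a connected graph for which $\Out(A_\G)$ is acylindrically hyperbolic.
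\end{examples}

We end with the case that our methods leave open. When finite and infinite vertex groups both occur, Theorem \ref{main} applies to $\Out^{pc}(G_\G)$, but this subgroup can have infinite index in $\Out(G_\G)$. A criterion for the full group would also have to account for transvections of infinite order vertices by finite order vertices, which we have not considered.

\end{document}
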